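# Asymptotics of the transition monoid and of the reversal for random automata

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider a deterministic automaton with $n$ states whose letters are independent uniform mappings. De Felice and Nicaud showed that the reversal of its language typically has superpolynomial state complexity, so that Brzozowski's minimization algorithm is typically slow. This left open whether the growth is exponential, as it is in the worst case. We prove that it is $\exp(n^{1/2+o(1)})$ with high probability, and that the same estimate holds for the size of the monoid generated by the letters. The main step is to view a word as a sequence of paintbox events, under which the generating functions of the block sizes are composed. It yields that, simultaneously for all words $u$ of length at most $n^{1/2-o(1)}$, the image of $u$ has at most $(2+o(1))n/|u|$ states.

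## 1 Introduction

### 1.1 Random automata and their transition monoid

Fix a finite alphabet $\Sigma$ with at least two letters. An automaton on $[n]=\{1,\dots,n\}$ assigns to each *edge* $(x,c)\in[n]\times\Sigma$ a *head* $xc\in[n]$. In the random automaton $A$, the heads are independent and uniform. Every word $u$ induces a mapping $x\mapsto xu$, and the size of its image is the *rank* of $u$. These mappings form the *transition monoid* $M_n$.

Take $1$ as the initial state, and let the set $F$ of final states contain each state independently with a fixed probability in $(0,1)$. The automaton recognizes the language $\mathcal L=\{u:1u\in F\}$. Let $\rho_n$ be the number of states of the minimal automaton of the reversal of $\mathcal L$. If $G$ is the set of states accessible from $1$, the set $Fu^{-1}\cap G$ determines, and is determined by, $\{w:wu\in\mathcal L\}$. Hence
$$\rho_n=\#\{Fu^{-1}\cap G:\ u\in\Sigma^*\}\le |M_n|. \tag{1}$$
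Our goal is to find how fast $\rho_n$ and $|M_n|$ grow. We prove (in Theorem 3) that both are $\exp(n^{1/2+o(1)})$ with high probability.

The exponent reflects a balance. A word of length $\ell$ should have rank about $2n/\ell$. A preimage $Fu^{-1}$ is then specified by the first $\ell$ letters of $u$ and $2n/\ell$ further bits, and the two costs are comparable when $\ell$ is of order $\sqrt n$.

### 1.2 State complexity of the reversal

In the worst case, the reversal requires $2^n$ states [15], and two mappings can generate a monoid with of the order of $n^n$ elements [13]. For permutations the typical case is close to the worst one: by Dixon's theorem [10], two random permutations generate at least $n!/2$ elements with high probability. Cameron [3] proposed to look for counterparts of this theorem for mappings.

The quantity $\rho_n$ bounds from below the cost of Brzozowski's algorithm [2], which minimizes an automaton by reversing and determinizing it twice. The closest work to ours is that of De Felice and Nicaud [8, 9]. Using the cycles of one letter, they proved that $\mathbb P(\rho_n>n^d)\to1$ for every $d$. We know of no earlier lower bound of the form $\exp(n^c)$, and of no subexponential upper bound, for either $\rho_n$ or $|M_n|$.

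Ranks have been studied for particular words. Iterates of one mapping are treated in [11], and the mapping induced by a fixed word is the subject of [5]. The synchronizing words of [4, 16, 17] are built from specially chosen repetitive words of small rank. An upper bound on $|M_n|$ requires an estimate that holds for all words at once.

### 1.3 Words as coagulation events

Our starting point is an idea of González Casanova, Miró Pina, Schertzer and Siri-Jégousse [12]. They describe a merging event of a Dirichlet $\Xi$-coalescent as an allocation of blocks to boxes of unequal weights. Through Poisson approximation, the event becomes a deterministic coagulation operator, which acts explicitly on the generating function of the block sizes. For a word $vcw$ with $c\in\Sigma$, we take the fibres of $v$ as blocks and the fibres of $w$ as boxes. The letter $c$ performs the allocation.

The difficulty is that $v$, $c$ and $w$ use the same edges, and that the word may depend on the automaton. We deal with it by cutting the word where it is not repetitive, and erasing a sparse random set of edges.

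Several tools are borrowed. Hiding a random set of values is a device from lower bounds for function inversion [7], and a similar double exposure appears in [16]. Lemma 1 is the classical count of coincidences along an exploration [1]. The Poisson approximation uses the Stein–Chen equation [6]. Our complexity of words is a variant of the substring complexity studied in [14].

### 1.4 Perspectives

Our bounds on $\log\rho_n$ and $\log|M_n|$ differ by a factor $\exp(O((\log\log n)^2))$, and we do not determine the exact order of either quantity. The results concern typical automata. They imply $\mathbb E(\rho_n)\ge 2^{c\sqrt n}$ for some $c>0$, but give no matching upper bound on the mean.

## 2 Main results

### 2.1 Notation

Throughout, $n$ is sufficiently large. We set
$$B=\lceil\log^3n\rceil,\qquad \delta=B^{-5},\qquad W=B^{17},\qquad q=\lceil\log_2\log_2n\rceil+1,$$
$$\Gamma=(8W)^q,\qquad \Lambda=\Gamma^2,\qquad L=\lfloor\sqrt n/\Lambda\rfloor .$$
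Thus $\log\Lambda=O((\log\log n)^2)$.

For a word $u=u_1\cdots u_\ell$, write $u[s,t]=u_{s+1}\cdots u_t$. For $1\le t\le\ell$, put $u_t^-=u[0,t-1]$ and $u_t^+=u[t,\ell]$, so that $u=u_t^-u_tu_t^+$. All intervals of times are intervals of integers.

The *complexity* $\kappa(u)$ is the largest number of nonempty factors of $u$ that have a common length, occupy disjoint positions, and are pairwise different as words. The empty word has complexity $0$. Complexity does not increase when passing to a factor, and $\kappa(vw)\le\kappa(v)+\kappa(w)+1$. A nonempty interval $(\sigma,\sigma']\subset(0,\ell]$ is *rich* for $u$ if $\kappa(u[\sigma,\sigma'])\ge\kappa(u)/10$.

A *path* of $u$ is a map $P$ from an interval $[s,s']\subset[0,\ell]$ to $[n]$ such that $P(t)=P(t-1)u_t$ for $s<t\le s'$. It uses the edge $(P(t-1),u_t)$ at time $t$. The pair $(P,t)$ is a *first visit* if $P$ uses at time $t$ an edge that it has not used before. A family of paths is *separated* if no two of them use the same edge at the same time.

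### 2.2 The rank of short words

We encode the fibre sizes of $u$ by the generating function
$$\psi_u(\theta)=\frac1n\sum_{o\in[n]}\left(1-e^{-\theta|ou^{-1}|}\right),\qquad 0\le\theta\le\infty,$$
with $\infty\cdot0=0$. It is increasing and concave, $\psi_u(\theta)\le\theta$, and $n\psi_u(\infty)$ is the rank of $u$. If a random set $S$ contains each state independently with probability $1-e^{-\theta}$, then, for a given automaton, the mean of $|Su|$ is $n\psi_u(\theta)$.

Here is the heuristic behind our first result. If the letter $c$ threw the states of $Sv$ independently and uniformly into $[n]$, the fibre $ow^{-1}$ would receive a nearly Poisson number of them, with mean $\psi_v(\theta)|ow^{-1}|$. This suggests
$$\psi_{vcw}\approx\psi_w\circ\psi_v, \tag{2}$$
which is the action of the coagulation operator of [12]. For the empty word, $1/\psi_\emptyset(\theta)=1/(1-e^{-\theta})\ge1/\theta+1/2$. Iterating (2) leads to the following statement.

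**Theorem 1.** *With probability at least $1-e^{-\log^2n}$, every word $u$ with $1\le|u|\le L$ satisfies*
$$\frac1{\psi_u(\theta)}\ge\frac1\theta+\Big(1-\frac1{\log n}\Big)\frac{|u|}2\qquad\text{for all }\theta\in(0,\infty].$$
*In particular, all these words have rank at most $(2+o(1))n/|u|$.*

The constant $2$ cannot be improved, as the iterates of a single letter show [11].

### 2.3 A lower bound for the reversal

In the other direction, most letters of a typical word of length $o(\sqrt n)$ can be recovered from the preimage of $F$.

**Theorem 2.** *There is a constant $C$ such that, for every $\varepsilon>0$,*
$$\limsup_{n\to\infty}\mathbb P\big(\log_2\rho_n<\varepsilon\sqrt n\big)\le C\varepsilon^2 .$$

### 2.4 The transition monoid and Brzozowski's algorithm

Together, the two theorems identify the growth exponent.

**Theorem 3.** *There is a constant $C$ such that, for every sequence $\omega_n\to\infty$, with probability tending to one,*
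$$\frac{\sqrt n}{\omega_n}\le\log\rho_n\le\log|M_n|\le\sqrt n\,e^{C(\log\log n)^2}.$$

**Corollary 1.** *With probability tending to one, Brzozowski's algorithm runs on $A$ in time $\exp(n^{1/2+o(1)})$.*

### 2.5 Outline of the paper

Section 3 shows that, during a rich interval, separated paths spread over many different edges. In Section 4 we deduce that the heads of these edges behave as independent uniform states, and we prove a one-sided version of (2). Section 5 iterates it to obtain Theorem 1. Theorem 2 is proved in Section 6, which can be read on its own, and Theorem 3 in Section 7. Three elementary deterministic lemmas are collected in Appendices A and B.

## 3 Path estimates

### 3.1 Segments

Consider the directed graph formed by the edges of finitely many paths. Call a vertex a *node* if it is an endpoint of one of the paths, or if its in-degree or out-degree is at least $2$. A *segment* is a directed walk from a node to a node with no node in between. Every edge belongs to exactly one segment, and each of the paths is a concatenation of whole segments.

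**Lemma 1.** *With probability at least $1-e^{-B}$, the following holds for all words $u$ with $1\le|u|\le n$ and all $j,h\ge1$. The union of at most $j$ paths of $u$, each of length at most $h$, has at most*
$$12j^2h^2/n+7B(j+\kappa(u))$$
*segments.*

*Proof.* The bound increases with $j$ and $h$, so we may assume that there are exactly $j$ paths and that $h$ is their largest length. Fix $u$, and fix the initial state and time interval of each path, for which there are at most $n^{4j}$ choices.

Follow the paths one after the other, exposing each head when it is first needed. Call an exposure a *hit* if the head is an initial state or has been seen before. There are at most $jh$ exposures, and each is a hit with conditional probability at most $2jh/n$. The number $H$ of hits therefore satisfies $\mathbb E(e^H)\le\exp(4j^2h^2/n)$. So
$$H\le4j^2h^2/n+2B(j+\kappa(u))$$
except with probability $e^{-2B(j+\kappa(u))}$. By Lemma A.1, these probabilities add up to at most $\sum_{j,k\ge1}e^{Bk}n^{4j}e^{-2B(j+k)}\le e^{-B}$.

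The number of edges exceeds the number of vertices by at most $H$, and at most $j$ vertices have out-degree $0$. Hence $\sum_x(\mathrm{outdeg}(x)-1)^+\le H+j$. At most $H$ vertices have in-degree at least $2$, so there are at most $2H+3j$ nodes. The number of segments is the sum of the out-degrees of the nodes, which is at most $3H+4j$. ∎

### 3.2 Multiplicities of edges

**Lemma 2.** *Let $u$ be a word of length $1\le\ell\le L$, let $\kappa=\kappa(u)$, and let $I$ be a rich interval. There is a nonempty set $J\subset I$, depending only on $u$ and $I$, such that the following holds on the event of Lemma 1.*

*Let $K\ge\Lambda\ell$ be an integer, and consider a separated family of at most $K$ paths of $u$. Let $\nu(e)$ be the number of first visits $(P,t)$ with $t\in J$ that use the edge $e$. Then*
$$\sum_e(\nu(e)-D)^+\le\delta K|J|,\qquad\text{where }D=\frac{K|J|}{W\kappa\ell}. \tag{3}$$

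*Proof.* The interval $I$ contains $m\ge\kappa/10$ disjoint *windows* $(t_i-g,t_i]$ carrying pairwise different factors. If $m<\Gamma$, let $J$ consist of the last time of $I$. Then $\nu(e)\le1\le D$, and (3) holds. Assume from now on that $m\ge\Gamma$.

**Step 1.** Apply Lemma B.1 to the times $t_i$. It provides $p\ge m/\Gamma$ groups and two scales $h_*\ge h\ge g$. For the $r$th group, let $J_r$ be the union of the intervals $[t_i,t_i+h)$ over its first $W$ elements. The set $J_r$ and the corresponding windows lie in an interval $I_r$ of length at most $2h_*$. Set $J=\bigcup_rJ_r$. Then
$$|J|=pWh\le\ell,\qquad \kappa/p\le10\Gamma,\qquad \kappa h_*^2/h\le20\Gamma\ell. \tag{4}$$

Add empty paths to the family so that it has exactly $K$ members. A *sample* consists of a uniform member $P$ and an independent uniform index $r$. Its *piece* is the restriction of $P$ to $I_r$. Its *marked edges* are those used by $P$ at the times of $J_r$.

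Take independent samples $(P_i,r_i)_{i\ge1}$ and a uniform time $t\in J_{r_1}$. The pair $(P_1,t)$ is then uniform among $K|J|$ possibilities. Let $\phi(j)$ be the probability that $(P_1,t)$ is a first visit whose edge is marked in one of the samples $2,\dots,j$. These samples mark at most $jWh$ edges, so separation gives
$$\phi(j)\le jWh/K. \tag{5}$$

**Step 2.** We bound $\phi(2j)-\phi(j)$. This is the probability that $(P_1,t)$ is a first visit whose edge $e$ is marked in one of the samples $j+1,\dots,2j$, but in none of the samples $2,\dots,j$. By Lemma 1, the union of the first $2j$ pieces has at most
$$s_j=192j^2h_*^2/n+14Bj+7B\kappa$$
segments. We distinguish two cases.

Suppose first that $e$ is among the first $2h$ edges of its segment. Consider all first visits $(P_i,t')$, with $i\le j$ and $t'\in J_{r_i}$, whose edge is marked in no other sample among the first $j$. Their edges are pairwise different, so at most $2hs_j$ of them lie among the first $2h$ edges of a segment. There are $jWh$ pairs $(i,t')$ in all. By exchangeability, this case has probability at most $2s_j/(jW)$.

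Otherwise, the last $2h$ edges used by $P_1$ up to time $t$ lie in one segment. They coincide with the last $2h$ edges used by one of the pieces $j+1,\dots,2j$ up to one of its marked times. Write $t=t_i+s$ with $0\le s<h$. Since $g\le h$, these edges cover the window ending at $t_i$. So the other piece, its marked time and $s$ determine the factor carried by this window. They therefore determine $t$, and then $P_1$ by separation. Given the other samples, this leaves at most $jWh\cdot h$ values for $(P_1,t)$. Altogether,
$$\phi(2j)-\phi(j)\le\frac{2s_j}{jW}+\frac{jh}{Kp}. \tag{6}$$

**Step 3.** Let $j_1$ be the first term of the sequence $\kappa,2\kappa,4\kappa,\dots$ that is at least $2\kappa\ell/h$. Then $j_1\le4\kappa\ell/h$, and there are at most $B$ earlier terms. Use (5) for $j=\kappa$, sum (6) along the sequence, and apply (4):
$$\phi(j_1)\le\frac{\kappa Wh}K+\frac{j_1h}{Kp}+O\Big(\frac{j_1h_*^2/n+B^2}{W}\Big)\le\frac{50\Gamma}{\Lambda}+O\Big(\frac{\Gamma\ell^2/n+B^2}{W}\Big)\le\frac\delta2 .$$

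The first visits to a given edge belong to different paths. Hence an edge with $\nu(e)>D$ is marked in a sample with probability at least $D/(Kp)=h/(\kappa\ell)$. It is thus marked in one of the samples $2,\dots,j_1$ with probability at least $1-e^{-1}>1/2$. It follows that
$$\frac1{K|J|}\sum_{e:\,\nu(e)>D}\nu(e)\le2\phi(j_1)\le\delta. \qquad∎$$

## 4 Urn estimates

### 4.1 Replacing heads by uniform states

A *partial automaton* is obtained by erasing the heads of some edges. A product $xw$ is undefined in it if the corresponding path needs an erased edge.

Fix a word $u$ of length $\ell\ge1$. A *test* for $u$ consists of a parameter $\theta\in(0,\infty]$ and a function $\tau(t,z,y;A',S)\in[0,1]$. Its arguments are a time $t$, two states $z$ and $y$, a partial automaton $A'$ and a set of states $S$.

We introduce two independent random sets, both independent of $A$. The set $S$ contains each state with probability $1-e^{-\theta}$, and the set $R$ contains each edge with probability $\delta/\ell$, all independently. We write $\mathbf E$ for the expectation over $(R,S)$ with $A$ fixed. Any given path of $u$ meets $R$ with probability at most $\delta$. Put
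$$\tau_{t,z}(y)=\tau\big(t,z,y;\,A\setminus(R\cup\{(z,u_t)\}),\,S\big).$$

**Proposition 1.** *Fix at most $n^2$ tests for each word. With probability at least $1-e^{-B/2}$, the following holds for all $u$, $I$, $J$ and $K\le n^2$ as in Lemma 2, and for all these tests. If $\mathcal P$ is a separated family of at most $K$ paths of $u$, possibly depending on $A$ and $S$, then*
$$\frac1{|J|}\mathbf E\sum_{\substack{P\in\mathcal P,\ t\in J\\ (P,t)\text{ first visit}}}\tau_{t,P(t-1)}(P(t))\ \le\ \frac{1+\delta}{|J|}\,\mathbf E\sum_{t\in J}\frac1n\sum_{z,y\in[n]}\tau_{t,z}(y)+2\delta K. \tag{7}$$

*Proof.* Fix $u$, $I$, $K$ and the test, and let $D$ be as in (3). For an edge $e=(z,c)$, define
$$T_e(y)=\sum_{t\in J:\,u_t=c}\tau_{t,z}(y),\qquad X_e=\min\{D,T_e(zc)\},\qquad \bar X_e=\frac1n\sum_yT_e(y).$$
Condition on $R$, $S$ and $A\setminus R$. The functions $T_e$ with $e\in R$ are then known, and the heads of these edges are independent and uniform. Since $e^{\delta x}\le1+\delta(1+\delta)x$ on $[0,1]$, the variable
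$$Y=\frac\delta D\sum_{e\in R}\big(X_e-(1+\delta)\bar X_e\big)$$
satisfies $\mathbb E\,\mathbf E(e^Y)\le1$. By Jensen's inequality, $\mathbb E(e^{\mathbf EY})\le1$. So $\mathbf EY\le2B\kappa(u)$, except with probability $e^{-2B\kappa(u)}$. By Lemma A.1, this holds for all choices of $u$, $I$, $K$ and the test, except with probability $2n^6e^{-B}$. We also assume the event of Lemma 1.

Neither $X_e$ nor $\bar X_e$ depends on whether $e\in R$. Thus the bound on $\mathbf EY$ reads
$$\sum_e\mathbf E\big(X_e-(1+\delta)\bar X_e\big)\le\frac{2B\kappa(u)D\ell}{\delta^2}=\frac{2B}{\delta^2W}K|J|\le\delta K|J| .$$
The first visits to $e$ occur at different times, so their total contribution to the sum on the left of (7) is at most $\min\{\nu(e),T_e(zc)\}\le X_e+(\nu(e)-D)^+$. Summing over $e$ and using (3) gives (7). ∎

We will use the single test of Section 4.2 and the $n+1$ tests of Section 4.3. Until the end of Section 5, we fix an automaton in the corresponding event of Proposition 1.

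### 4.2 Returns to an earlier state

To use (7), we need to know that most visits are first visits. Let $Z(u)$ be the number of states that are fixed by some nonempty suffix of $u$. If $z$ is not counted by $Z(u_t^-)$, then a path of $u$ that is at $z$ at time $t-1$ has not visited $z$ earlier. In particular, it has not yet used the edge $(z,u_t)$.

**Lemma 3.** *Every word $u$ with $|u|\le L$ satisfies $Z(u)\le6\Lambda|u|\log n$.*

*Proof.* Let $\ell=|u|\ge1$ and let $I$ be rich. By Lemma A.2, it suffices to find $t\in I$ with
$$Z(u)\le(1+1/B)\big(Z(u_t^-)+Z(u_t^+)\big)+\Lambda\ell. \tag{8}$$
We may assume that $K:=Z(u)\ge\Lambda\ell$. For each state counted by $Z(u)$, choose a path of positive length from this state to itself that ends at time $\ell$. These $K$ paths have different final states, so they never occupy the same state at the same time.

Define a test as follows. In $A'$, follow the path of $u$ that starts from $y$ at time $t$. Set $\tau=1$ if one of the following holds, and $\tau=0$ otherwise:

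1. the path visits $z$ at some time in $[t,\ell-1]$;
2. the path reaches a state $o$ at time $\ell$, and $o\,u[s,t-1]=z$ in $A'$ for some $0\le s\le t-1$.

Either condition remains true when the erased heads are restored. Given $t$ and $y$, at most $(\ell-t)+t$ states $z$ satisfy one of them in $A$. The right side of (7) is therefore at most $2\ell+2\delta K$.

Fix $t\in J$. At most $Z(u_t^+)$ of our paths start at time $t$ or later. At most $Z(u_t^-)$ of the others are, at time $t-1$, at a state counted by $Z(u_t^-)$. For each remaining path $P$, the pair $(P,t)$ is a first visit. Suppose that such a $P$ avoids $R$, and put $z=P(t-1)$ and $y=P(t)$. If $P$ returns to $z$ before time $\ell$, its first return gives condition 1. If not, $P$ uses $(z,u_t)$ only once, and condition 2 holds. In both cases $\tau_{t,z}(y)=1$.

By (7), some $t\in J$ satisfies $K-Z(u_t^-)-Z(u_t^+)\le2\ell+3\delta K\le4\delta K$. This implies (8). ∎

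### 4.3 Poisson approximation

Let $\Theta$ be the set of $\theta\in(0,\infty]$ such that $B/\theta\in\{0,1,\dots,n\}$. The next result is the form of (2) that we need.

**Proposition 2.** *Let $u$ have length $1\le\ell\le L$, let $I=(\sigma,\sigma']$ be rich, and let $\theta\in\Theta$. If $\psi_{u[0,\sigma]}(\theta)\le B/(\ell+1)$, then for some $t\in I$,*
$$\psi_u(\theta)\le\psi_{u_t^+}\big(\psi_{u_t^-}(\theta)\big)+O\Big(\frac{\delta B}{\ell+1}\Big),$$
*with an absolute implied constant.*

*Proof.* Put $K=\lceil2Bn/(\ell+1)\rceil$, so that $\Lambda^2\ell\le K\le n^2$. For $t\in I$ and $o\in[n]$, define
$$k=|Su_t^-|,\qquad N_o=\#\{z\in Su_t^-:\ zu_tu_t^+=o\},\qquad \lambda_o=\frac kn\,|o(u_t^+)^{-1}| .$$
Thus $k$ is the number of balls, $N_o$ is the number of them in box $o$, and $\lambda_o$ would be its mean under an independent allocation. By assumption, $\mathbf Ek\le\mathbf E|Su[0,\sigma]|\le K/2$.

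**Step 1.** Consider the function
$$f(j,\lambda)=\int_0^1s^je^{-\lambda s}\,ds\in[0,1],$$
which decreases in both variables. Integration by parts gives the Stein equation
$$jf(j-1,\lambda)-\lambda f(j,\lambda)=\mathbf 1_{\{j\ge1\}}-(1-e^{-\lambda}),$$
where the first term is read as $0$ for $j=0$. Summing over the boxes, we get
$$|Su|-n\psi_{u_t^+}(k/n)=U_t-V_t, \tag{9}$$
where
$$U_t=\sum_oN_of(N_o-1,\lambda_o),\qquad V_t=\sum_o\lambda_of(N_o,\lambda_o).$$
Both $U_t$ and $V_t$ lie in $[0,k]$.

We now define the test. Let $N_o'$ and $\lambda_o'$ be the quantities above computed in $A'$, counting only products that are defined. Set $\tau=0$ unless $z\in Su_t^-$ in $A'$. When $z$ belongs to this set, put $\tau=1$ if $yu_t^+$ is undefined in $A'$, and $\tau=f(N_o',\lambda_o')$ if $yu_t^+=o$.

**Step 2.** We bound the left side of (7) from below. The variable $|Su[0,\sigma]|$ is a sum of independent indicators, so it exceeds $K$ with probability at most $e^{-K/6}$. In that case let $\mathcal P$ be empty.

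Otherwise, start a trajectory at time $\sigma$ from each state of $Su[0,\sigma]$. Order these trajectories, and stop each one at the first time it occupies the same state as an earlier one. This gives a separated family $\mathcal P$. For every $t\in I$ and $z\in Su_t^-$, exactly one of its paths uses $(z,u_t)$ at time $t$.

Suppose that $z\in Su_t^-$ is not counted by $Z(u_t^-)$. The corresponding visit is then a first visit. Choose a path from $S$ at time $0$ to $z$ at time $t-1$. It does not use $(z,u_t)$, and it avoids $R$ with probability at least $1-\delta$. When it does, with $o=zu_tu_t^+$,
$$\tau_{t,z}(zu_t)\ge f(N_o-1,\lambda_o).$$
Indeed, $\lambda'_o\le\lambda_o$, and $N'_o\le N_o-1$ because the edge leaving $z$ has been erased.

By Lemma 3, $Z(u_t^-)\le\delta K$. Also $ne^{-K/6}\le\delta K$. So the left side of (7) is at least $|J|^{-1}\sum_{t\in J}\mathbf EU_t-3\delta K$.

**Step 3.** We bound the right side of (7) from above. Fix $t$ and $S$, with $k\ge1$, since the test vanishes when $k=0$. Choose $z\in Su_t^-$ and $y\in[n]$ uniformly and independently, and let $o=yu_t^+$ in $A$. The mean of $kf(N_o,\lambda_o)$ is $V_t$.

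Given $y$, any fixed path of $u$ meets $R\cup\{(z,u_t)\}$ with probability at most $\eta=\delta+\ell/k$. Each item counted by $N_o$, by $k$ or by $|o(u_t^+)^{-1}|$ is certified by a single path. So the erasure reduces each of these three numbers by a proportion whose mean is at most $\eta$.

Let $\xi$ be the sum of the three proportions, capped at $1$. Then $N_o'\ge(1-\xi)N_o$ and $\lambda_o'\ge(1-\xi)\lambda_o$. The inequality $x^{1-\xi}\le x+\xi$ on $[0,1]$, applied under the integral, gives
$$f(N_o',\lambda_o')\le f(N_o,\lambda_o)+\xi .$$
Finally, $yu_t^+$ becomes undefined with probability at most $\eta$. Hence the mean over $R$ of $\frac1n\sum_{z,y}\tau_{t,z}(y)$ is at most $V_t+4\delta k+4\ell$. The right side of (7) is thus at most $|J|^{-1}\sum_{t\in J}\mathbf EV_t+O(\delta K)$.

By Steps 2 and 3, some $t\in J$ satisfies $\mathbf E(U_t-V_t)\le O(\delta K)$. We conclude by taking expectations in (9), using the concavity of $\psi_{u_t^+}$ and $\mathbf Ek=n\psi_{u_t^-}(\theta)$. ∎

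## 5 Composition of generating functions. Proof of Theorem 1

Define the deficit of a word by
$$\Delta(u)=\sup_{0<\theta\le\infty}\Big(\frac1\theta+\frac{|u|+1}2-\frac1{\psi_u(\theta)}\Big)^+ .$$
Then $0\le\Delta(u)\le(|u|+1)/2$, and the empty word has deficit $0$.

Let $u$ have length $1\le\ell\le L$, and let $I=(\sigma,\sigma']$ be rich. Write $\ell'=\ell+1$ and
$$\gamma=\frac{\ell'}2-\max_{t\in I}\big(\Delta(u_t^-)+\Delta(u_t^+)\big)\in[0,\ell'/2].$$
Since $(|u_t^-|+1)+(|u_t^+|+1)=\ell'$, for all $t\in I$ and all $\theta$ we have
$$\frac1{\psi_{u_t^+}(\psi_{u_t^-}(\theta))}\ge\frac1\theta+\gamma. \tag{10}$$
Put $\theta_0=1/(B\ell')$.

**Step 1.** We claim that, for $\theta\in\Theta$ with $\theta\ge\theta_0$,
$$\frac1{\psi_u(\theta)}\ge\frac1\theta+\gamma-\frac{\ell'}B. \tag{11}$$

Suppose first that $\psi_{u[0,\sigma]}(\theta)\le B/\ell'$, and let $x=1/\theta+\gamma\le2B\ell'$. If $x=0$ there is nothing to prove. Otherwise, Proposition 2 and (10) give $\psi_u(\theta)\le1/x+O(\delta B/\ell')$. Hence
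$$\frac1{\psi_u(\theta)}\ge x-O(x^2\delta B/\ell')\ge x-O(\ell'/B^2),$$
which implies (11).

Suppose now that $\psi_{u[0,\sigma]}(\theta)>B/\ell'$, and take $t=\sigma+1$. Then
$$\frac{\ell'}B>\frac1{\psi_{u_t^-}(\theta)}\ge\frac1\theta+\frac{|u_t^-|+1}2-\Delta(u_t^-).$$
The rank of $u$ is at most that of $u_t^+$, so
$$\frac1{\psi_u(\theta)}\ge\frac1{\psi_{u_t^+}(\infty)}\ge\frac{|u_t^+|+1}2-\Delta(u_t^+).$$
Adding the last two displays gives (11).

**Step 2.** For an arbitrary $\theta\ge\theta_0$, round $1/\theta$ down to a multiple of $1/B$. By monotonicity, (11) and $\psi_u(\theta)\le\theta$,
$$\frac1{\psi_u(\theta)}\ge\frac1\theta+\gamma',\qquad\text{where }\gamma'=(\gamma-2\ell'/B)^+.$$
The function $x\mapsto(x-1+e^{-x})/x^2=\int_0^1(1-s)e^{-xs}ds$ decreases, and therefore so does $\theta\mapsto(\theta-\psi_u(\theta))/\theta^2$. For $\theta<\theta_0$, it follows that
$$\frac1{\psi_u(\theta)}-\frac1\theta\ge\frac{\theta-\psi_u(\theta)}{\theta^2}\ge\frac{\theta_0-\psi_u(\theta_0)}{\theta_0^2}\ge\frac{\gamma'}{1+\theta_0\gamma'}\ge\gamma-\frac{3\ell'}B .$$

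**Step 3.** We have shown that every rich interval contains a time $t$ with
$$\Delta(u)\le\Delta(u_t^-)+\Delta(u_t^+)+6\ell/B .$$
Lemma A.2 now gives $\Delta(u)\le36\ell(\log n)/B\le\ell/(2\log n)$. This holds on an event of probability at least $1-e^{-B/2}$, which proves Theorem 1. ∎

## 6 Recovering a word from a preimage. Proof of Theorem 2

We condition on $F$. We may assume that $\beta=\frac{|F|}n(1-\frac{|F|}n)$ is bounded away from $0$. Fix two letters $a,b$, and put $h=\lceil\log^2n\rceil$ and $\ell=\lceil2\varepsilon\sqrt n\rceil$.

Let $u\in\{a,b\}^\ell$ and $1\le t\le\ell$, and let $c$ be the letter of $\{a,b\}$ other than $u_t$. A *witness* for $(u,t)$ is an ordered pair of states $(y,y')$ with the following properties:

1. the two paths labelled $a^hu$ from $y$ and $y'$ have $2(h+\ell+1)$ different vertices in total;
2. the first path ends in $F$, and the second ends outside $F$;
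3. $ya^hu_t^-c=y'a^hu_t^-c$, and this state lies on neither path.

We call the two final edges in property 3 the *closing edges*. A witness shows that the wrong letter at time $t$ would merge two states that $u$ sends to opposite sides of $F$.

**Lemma 4.** *Uniformly in $u$ and $t$, the probability that $(u,t)$ has no witness is $O(\ell^2/n)$.*

*Proof.* Let $X$ be the number of witnesses. If we explore the two paths from uniform initial states, their vertices are independent and uniform until a repetition occurs. So properties 1 and 2 hold with probability $\beta+O(\ell^2/n)$. The closing edges are then different and still unexposed. Hence $\mathbb EX=n\beta+O(\ell^2)$.

Now condition on one witness and on the graph $H$ formed by its paths and closing edges. The heads of the other edges remain independent and uniform. We split the witnesses into two kinds.

Consider first those with a closing edge outside $H$. An exploration from uniform initial states meets $H$ with probability $O(\ell^2/n)$. So properties 1 and 2 still have probability at most $\beta+O(\ell^2/n)$. A closing edge outside $H$ is then unexposed, and property 3 has conditional probability at most $1/n$. The mean number of these witnesses is at most $n\beta+O(\ell^2)$.

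Consider next those with both closing edges in $H$. Only one vertex of $H$ has in-degree $2$, so these are the closing edges of the given witness. The first $s=h+t-1$ steps of the two new paths thus end at prescribed vertices, in one of two orders.

For each of these two paths of length $s$, specify the length $i\in[0,s]$ of its longest terminal part inside $H$. This determines that part. If $i<s$, the preceding edge lies outside $H$, is used nowhere else by the two paths, and has a prescribed head. Exposing such edges last, each contributes a factor $1/n$, which cancels the choice of an initial state. The mean number of witnesses of this kind is at most $2(s+1)^2=O(\ell^2)$.

Therefore $\mathbb E(X^2)\le\mathbb EX\,(n\beta+O(\ell^2))$. The lemma follows from $\mathbb P(X>0)\ge(\mathbb EX)^2/\mathbb E(X^2)$. ∎

*Proof of Theorem 2.*

**Step 1.** The accessible set $G$ is closed under $a$ and $b$. The mean number of nonempty closed sets with at most $n/10$ states is at most
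$$\sum_{1\le s\le n/10}\binom ns\Big(\frac sn\Big)^{2s}\le\sum_{1\le s\le n/10}\Big(\frac{es}n\Big)^s=o(1).$$
So $|G|>n/10$ with high probability. Given $G$, the heads of the edges leaving the other states are independent and uniform. When $|G|>n/10$, the conditional probability that some simple path labelled $a^h$ stays outside $G$ is at most $n(9/10)^h=o(1)$. We may thus assume that every such path ends in $G$.

**Step 2.** Say that a set $T\subset G$ is *compatible* with a word $w$ if $xw\ne x'w$ for all $x\in T$ and $x'\in G\setminus T$. The set $T_u=Fu^{-1}\cap G$ is compatible with every prefix of $u$. If $(u,t)$ has a witness $(y,y')$, then the states $ya^h,y'a^h\in G$ show that $T_u$ is not compatible with $u_t^-c$.

Let $m(u)$ be the number of times $t$ for which $(u,t)$ has no witness. Given $T$, generate a word of length $\ell$ letter by letter. At each step, choose uniformly among the letters of $\{a,b\}$ that preserve compatibility with $T$, and stop if there is none. A word $u$ with $T_u=T$ is generated with probability at least $2^{-m(u)}$. Hence $\sum_{u:T_u=T}2^{-m(u)}\le1$.

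Summing over $T$, and using (1) and Jensen's inequality, we obtain
$$\rho_n\ge\sum_{u\in\{a,b\}^\ell}2^{-m(u)}\ge2^{\ell-\bar m},$$
where $\bar m$ is the average of $m(u)$ over $\{a,b\}^\ell$. By Lemma 4, $\mathbb E\bar m=O(\ell^3/n)$. So $\mathbb P(\bar m>\ell/2)=O(\ell^2/n)=O(\varepsilon^2)$, and outside this event $\log_2\rho_n\ge\ell/2\ge\varepsilon\sqrt n$. ∎

## 7 Counting mappings. Proof of Theorem 3

The first inequality follows from Theorem 2, and the second is (1).

For the third, work on the event of Theorem 1. There are at most $|\Sigma|^L$ words of length less than $L$. Any other word can be written as $uv$ with $|u|=L$. The mapping it induces is determined by $u$ and by the restriction of $v$ to the image of $u$, which has at most $3n/L$ states. Hence
$$|M_n|\le|\Sigma|^L\big(1+n^{3n/L}\big).$$
So $\log|M_n|=O(\Lambda\sqrt n\log n)$, and we recall that $\log\Lambda=O((\log\log n)^2)$. ∎

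*Proof of Corollary 1.* The first pass of the algorithm constructs all the sets $Fu^{-1}$, whose number $N$ lies between $\rho_n$ and $|M_n|$. The second pass constructs the minimal automaton of $\mathcal L$ [2]. This automaton has at most $n$ states, each represented as a subset of an $N$-element set. The running time is therefore at least $N$ and at most polynomial in $nN$, and Theorem 3 applies. ∎

## Appendix A: Complexity of words

**Lemma A.1.** *For $1\le k\le n$, there are at most $e^{Bk}$ words of length at most $n$ and complexity at most $k$.*

*Proof.* For each $i\le\log_2n$, the factors $u[r2^i,(r+1)2^i]$ occupy disjoint positions, so they take at most $k$ different values. Record these values in a list of length $k$, allowing repetitions. There are $|\Sigma|^k$ lists at level $0$. Each entry at level $i\ge1$ is a pair of entries at level $i-1$, which leaves at most $k^{2k}$ lists per level.

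By the binary expansion of its length, $u$ is a concatenation of at most one entry from each level, in decreasing order of levels. The total number of choices is $\exp(O(k\log^2n))\le e^{Bk}$. ∎

**Lemma A.2.** *Let $\alpha>0$, and let $\Phi$ be a nonnegative function on words of length at most $L$ that vanishes on the empty word. Suppose that every rich interval of every such word $u$ contains a time $t$ with*
$$\Phi(u)\le(1+1/B)\big(\Phi(u_t^-)+\Phi(u_t^+)\big)+\alpha|u| .$$
*Then $\Phi(u)\le6\alpha|u|\log n$ for all words of length at most $L$.*

*Proof.* Let $\ell=|u|\ge1$, $\kappa=\kappa(u)$ and $s=\lceil\ell/2\rceil$. If some interval $(s,s']$ is rich for $u$, apply the assumption to the shortest one. This cuts off a suffix of length at most $\ell/2$.

Next, if some interval $(s'',s]$ is rich for $u$, it is also rich for the remaining word. Apply the assumption to that word and to the shortest such interval. This cuts off a prefix of length at most $\ell/2$.

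What is left is the concatenation of two words, one on each side of $s$, each of complexity less than $\kappa/10$. It is empty if $\kappa\le10$, and otherwise has complexity at most $\kappa/5+1\le\kappa/2$. We thus obtain three words $w_1,w_2,w_3$, possibly empty, of total length at most $\ell$, such that
$$|w_j|\kappa(w_j)\le\frac{\ell\kappa}2,\qquad \Phi(u)\le(1+1/B)^2\sum_{j=1}^3\Phi(w_j)+3\alpha\ell .$$
For $i\le\lceil\log_2n\rceil$ we have $4i(1+1/B)^2+3\le4(i+1)$. By induction on $i$ in this range, $\Phi(u)\le4i\alpha|u|$ whenever $|u|\kappa(u)<2^i$. Since $|u|\kappa(u)\le L^2<n$ and $4\lceil\log_2n\rceil\le6\log n$, the lemma follows. ∎

## Appendix B: Choice of scales for Lemma 2

The *span* of a finite set of integers is the difference between its largest and smallest elements.

**Lemma B.1.** *Let $\ell\le n$, and let $T\subset[1,\ell]$ consist of $m\ge\Gamma$ integers at mutual distances at least $g\ge1$. There are integers $h_*\ge h\ge g$ with $h_*^2/h\le2\Gamma\ell/m$, and at least $m/\Gamma$ groups of $W+1$ elements of $T$, with the following properties. The groups lie in disjoint intervals, each has span at most $h_*$, and the elements of each are at mutual distances at least $h$.*

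*Proof.* Set $T_0=T$ and $h_0=g$. Let $i<q$, and suppose that $T_i$ has at least $m/(8W)^i\ge8W$ elements, at mutual distances at least $h_i$. Split it into consecutive groups of $W+1$ elements, discarding the remainder. There are at least $|T_i|/(4W)$ groups.

Let $h_{i+1}\ge h_i$ be a median of their spans, chosen among these spans. Let $T_{i+1}$ consist of the first elements of the groups of span at least $h_{i+1}$. These elements are at mutual distances at least $h_{i+1}$, and
$$|T_{i+1}|\ge|T_i|/(8W),\qquad h_{i+1}|T_{i+1}|\le\ell .$$
In particular $h_q\le H:=\Gamma\ell/m$.

Suppose that $h_{i+1}^2/h_i>2H$ for all $i<q$. Then $x_i=H/h_i$ satisfies $x_{i+1}^2<x_i/2$ and $x_0\le n$. This gives $x_{q-1}\le n^{2^{1-q}}\le2$ and then $x_q<1$, a contradiction.

So $h_{i+1}^2/h_i\le2H$ for some $i<q$. Take $h=h_i$, $h_*=h_{i+1}$, and the groups of $T_i$ whose span is at most $h_{i+1}$. ∎
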